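# A short proof of the Hérau–Thomann theorem for the confined Vlasov–Poisson–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hérau and Thomann proved global existence and exponential convergence to equilibrium for the weakly coupled Vlasov–Poisson–Fokker–Planck system with a confining potential, in dimensions two and three. We give a short self-contained proof that treats both dimensions by one contraction, in the space where the theorem is stated. Linear smoothing and decay both follow from one differential inequality. In dimension three the proof also removes two hypotheses on the initial datum and lowers the required regularity from $a>1/2$ to $a>1/6$.

## 1. Introduction

### 1.1 Setting

Let $d\in\{2,3\}$. Put $\Gamma(x)=-\frac1{2\pi}\log|x|$ if $d=2$ and $\Gamma(x)=\frac1{4\pi|x|}$ if $d=3$. For $z=(x,v)\in\mathbb R^{2d}$ we consider

$$
\partial_tf+v\cdot\nabla_xf-(\nabla V_e+\varepsilon E)\cdot\nabla_vf=\nabla_v\cdot(\nabla_vf+vf),\qquad E=\nabla\Gamma*\int f\,dv, \tag{1}
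$$

with $f(0)=f_0$. The hypotheses on $V_e(x)$ are those of [HT].

**(A1)** $e^{-V_e}$ is a Schwartz function, and all derivatives of $V_e$ of order at least two are bounded.

**(A2)** For some $\kappa_0\in(0,d/2]$, we have $\kappa_0\int\psi^2e^{-V_e}\le\int|\nabla\psi|^2e^{-V_e}$ whenever $\int\psi e^{-V_e}=0$.

Condition (A2) is the spectral gap of the Witten operator $-\Delta+\frac14|\nabla V_e|^2-\frac12\Delta V_e$, written for the function $\psi e^{-V_e/2}$.

For small $|\varepsilon|$, Lemma 1 below provides the equilibrium

$$
M=\rho_\infty(x)\,\frac{e^{-|v|^2/2}}{(2\pi)^{d/2}},\qquad \rho_\infty=\frac{e^{-V}}{\int e^{-V}},\qquad V=V_e+\varepsilon\,\Gamma*\rho_\infty,
$$

with field $E_\infty=\nabla\Gamma*\rho_\infty$.

Let $\mu=M\,dz$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$. Adjoints and means refer to $\mu$. Put $\nabla=(\nabla_x,\nabla_v)$ and $\Lambda=(1+\nabla^*\nabla)^{1/2}$. For $|s|\le1$, let $H^s$ be the Hilbert space with norm $\|h\|_s=\|\Lambda^sh\|$. Thus $\|h\|_1^2=\|h\|^2+\|\nabla h\|^2$, and $H^{-s}$ is the dual of $H^s$. The spaces of [HT] are

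$$
B^s=MH^s,\qquad \|f\|_{B^s}=\|f/M\|_s .
$$

As in [HT], a *mild solution* is a solution of the Duhamel equation based on the linear operator with potential $V$. This is equation (4) below.

### 1.2 The theorem

**Theorem.** *Assume (A1) and (A2). Let $d=2$ and $0\le a\le1$, or $d=3$ and $1/6<a\le1$. Put*

$$
\kappa=\frac{\kappa_0}{480\,(7+\|\nabla^2V_e\|_{L^\infty})^2}.
$$

*There are $\varepsilon_*,C>0$, depending only on $V_e,\kappa_0,a$, such that the following holds whenever $f_0\in B^a$, $\int f_0=1$ and $|\varepsilon|\,\|f_0\|_{B^a}\le\varepsilon_*$.*

1. *Equation (1) has exactly one mild solution $f\in C([0,\infty);B^a)$. It has mass one.*
2. *This solution belongs to $C((0,\infty);B^1)$, and for $t\ge1$*
$$
\|f(t)-M\|_{B^1}+\|E(t)-E_\infty\|_{L^\infty}\le Ce^{-\kappa t}\|f_0-M\|_{B^a}.
$$
3. *If $f_0\ge0$, then $f\ge0$. If $f_0\in L^\infty$, then $\|f(t)\|_{L^\infty}\le e^{dt}\|f_0\|_{L^\infty}$.*

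This contains both main theorems of [HT]. In both, $f_0$ is a probability density and $\varepsilon$ is small depending on $f_0$ (see also the remark after Lemma 1).

* **[HT, Theorem 1.2]** takes $d=2$, $\varepsilon>0$ and $f_0\in B^0$. It asserts a unique mild solution in $C([0,\infty);B^0)$, with $f\to M$ in $B^0$ and $E\to E_\infty$ in $L^\infty$ at rate $e^{-\kappa_0t/c}$. This follows from the case $a=0$.
* **[HT, Theorem 1.3]** takes $d=3$, $1/2<a<2/3$, $f_0\in B^{a,a}\cap L^\infty$ and $\Gamma*\int f_0\,dv\in W^{2,\infty}$. It asserts a unique mild solution in $C([0,\infty);B^{a,a})\cap L^\infty_{\rm loc}([0,\infty);L^\infty)$. It also asserts continuity for $t>0$ in $B^{\alpha,\beta}$ for certain $\alpha,\beta<1$, with $f\to M$ in $B^{\alpha,\beta}$ and $E\to E_\infty$ in $L^\infty$ at the same rate.

The norm of $B^{\alpha,\beta}$ is $\|\Lambda_x^\alpha(f/M)\|+\|\Lambda_v^\beta(f/M)\|$, where $\Lambda_x^2=1+\nabla_x^*\nabla_x$ and $\Lambda_v^2=1+\nabla_v^*\nabla_v$. These operators commute and $\Lambda^2=\Lambda_x^2+\Lambda_v^2-1$. Hence $B^{a,a}=B^a$ and $B^1\subset B^{\alpha,\beta}$, so the second statement follows from parts 1–3.

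### 1.3 Previous work and what is new

The proof in [HT] imports the short-time estimates of Hérau [H], the decay theorem and pseudodifferential calculus of Hérau–Nier [HN], the equilibria of [Do, BD], and the maximum principle of [De]. It then runs three fixed-point arguments on pairs (density, field). In dimension three it also needs a second semigroup with a nonsmooth potential, which is the reason for the $W^{2,\infty}$ hypothesis.

The strongest later results I know concern data near equilibrium. They follow the study of the linearized system by Addala, Dolbeault, Li and Tayeb [ADLT].

* Toshpulatov [T] treats the repulsive case in dimension three, for data in a weighted space $H^\alpha_x\cap H^1_v$ with $1/2<\alpha<2/3$.
* Gervais and Herda [GH] treat general kernels. For the three-dimensional Coulomb kernel they allow data in a weighted space $H^s_xL^2_v$ with $s>1/4$. Uniqueness holds among solutions whose field is in $L^2_{t,\rm loc}L^\infty_x$. Their proof combines two hypocoercivity methods through several Lyapunov functionals.

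Both papers allow large repulsive coupling and more general potentials, and [GH] needs no regularity in $v$. We do not recover those extensions. Their main nonlinear theorems do not cover the two-dimensional Coulomb kernel.

Our contribution is a simpler proof, in three steps.

1. Differentiating the square $t\|(\lambda\nabla_v+t\nabla_x)u\|^2$ gives both smoothing and exponential decay for the linear flow. There is no hierarchy of constants to tune and no separate hypocoercivity argument.
2. One commutator identity shows that a $v$-derivative costs $t^{-1/2}$ on the whole scale $H^s$, $-1\le s\le1$. Recovering $\delta$ further derivatives costs $t^{-3\delta/2}$.
3. Multiplication by the field loses only $\delta<1/3$ derivatives. The total cost $t^{-1/2-3\delta/2}$ is integrable, so Picard iteration works directly in $C([0,\infty);H^a)$.

Because we allow negative $s$, the field need not be bounded during the iteration. This removes the auxiliary norms, the singular time weights, and the separation of short and long times. It also gives uniqueness with no side condition on the field. To my knowledge, the range $1/6<a\le1/4$ in dimension three is new.

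Several ingredients have known sources. The rates $t^{-1/2}$ and $t^{-3/2}$, and the use of time-weighted functionals, come from [H]; see also [V]. Functionals built on a single square also occur in [M]. Inequality (7) is an integrated reverse Poincaré inequality in the sense of [BGL]. Interpolation between $L^2$ and $H^1$ is used in [HT, GH], and the iteration is the classical one of Fujita and Kato [FK].

### 1.4 Tools

We use no result from kinetic theory. Besides the Sobolev and Morrey embeddings, we use these textbook facts.

* **Hardy–Littlewood–Sobolev (HLS):** $\|\nabla\Gamma*\rho\|_{L^p}\le C\|\rho\|_{L^r}$ if $1/r=1/p+1/d$ and $1<r<p<\infty$.
* **Complex interpolation** [BL, Chapters 4 and 5]: a linear or bilinear map with norms $N_0,N_1$ at two endpoints has norm at most $N_0^{1-\theta}N_1^\theta$ on the intermediate spaces. Here $[L^\infty,L^3]_\theta=L^{3/\theta}$, and $[H^r,H^s]_\theta=H^{(1-\theta)r+\theta s}$ by the spectral theorem.
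* **Spectral gaps** [BGL, Chapter 4]: the standard Gaussian has gap $1$, and the gap of a product measure is the smaller of the two gaps.

We also use Kolmogorov's backward equation to define the linear flow, and the parabolic chain rule for part 3. Constants $C$ do not depend on $\varepsilon$ or $f_0$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

## 2. The equilibrium and the mild formulation

Put $\ell(x)=\log(2+|x|)$ and $\rho_\Psi=e^{-V_e-\Psi}/\int e^{-V_e-\Psi}$.

**Lemma 1.** *For small $|\varepsilon|$, the equation $\Psi=\varepsilon\Gamma*\rho_\Psi$ has exactly one continuous solution with $|\Psi|\le\ell$. It satisfies $\|\nabla^k\Psi\|_{L^\infty}\le C_k|\varepsilon|$ for $k\ge1$. With $V=V_e+\Psi$ and $\rho_\infty=\rho_\Psi$, we have $\rho_\infty\le C\langle x\rangle e^{-V_e}$ and*

$$
\tfrac{\kappa_0}{4}\|h\|^2\le\|\nabla h\|^2\qquad\text{for all } h\in H^1\text{ of mean zero}. \tag{2}
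$$

*Proof.* Give the set of continuous $\Psi$ with $|\Psi|\le\ell$ the complete metric $\|(\Psi-\tilde\Psi)/\ell\|_{L^\infty}$. On this set $e^{\pm\Psi}\le2+|x|$, so

$$
\rho_\Psi\le C\langle x\rangle e^{-V_e},\qquad |\rho_\Psi-\rho_{\tilde\Psi}|\le C\langle x\rangle^2e^{-V_e}\,\|(\Psi-\tilde\Psi)/\ell\|_{L^\infty}.
$$

The kernel $\Gamma$ is locally integrable, and $|\Gamma(x-y)|\le\ell(x)+\ell(y)$ for $|x-y|\ge1$. Hence $|\Gamma|*(\langle x\rangle^2e^{-V_e})\le C\ell$. So $\Psi\mapsto\varepsilon\Gamma*\rho_\Psi$ is a contraction of this set for small $|\varepsilon|$.

Since $\nabla\Gamma\in L^1+L^\infty$ and $\nabla^{k+1}\Psi=\varepsilon\nabla\Gamma*\nabla^k\rho_\Psi$, the derivative bounds follow from (A1) by induction on $k$.

Given $\varphi\in C_c^\infty(\mathbb R^d)$, choose $m\in\mathbb R$ so that (A2) applies to $\psi=(\varphi-m)e^{-\Psi/2}$. This gives

$$
\big(\sqrt{\kappa_0}-\tfrac12\|\nabla\Psi\|_{L^\infty}\big)\,\|\varphi-m\|_{L^2(\rho_\infty)}\le\|\nabla\varphi\|_{L^2(\rho_\infty)}.
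$$

So $\rho_\infty$ has spectral gap at least $\kappa_0/4$ for small $|\varepsilon|$. Taking the product with the Gaussian gives (2). ∎

From now on $|\varepsilon|$ is so small that Lemma 1 holds and $\|\nabla^2V\|_{L^\infty}\le L:=1+\|\nabla^2V_e\|_{L^\infty}$.

*Remark.* The norm of $B^a$ depends on $\varepsilon$, and [HT] identifies it with the norm at $\varepsilon=0$. In the cases treated there, the former is at most a constant times the latter. For $d=3$, both $\Psi$ and $\nabla\Psi$ are bounded, which settles $a=0$ and $a=1$; the other values follow by interpolation. For $d=2$, $\varepsilon>0$ and $a=0$, it suffices that $\Psi$ is bounded above. So for fixed $f_0$ our smallness condition holds for all sufficiently small $\varepsilon$, as required.

**The equation for the perturbation.** Write $f=M(1+u)$, and set

$$
A=\nabla_v,\qquad A^*G=v\cdot G-\nabla_v\cdot G,\qquad K=v\cdot\nabla_x-\nabla V\cdot\nabla_v+A^*A,
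$$

$$
\rho[u]=\int uM\,dv,\qquad F[u]=\nabla\Gamma*\rho[u]=E-E_\infty .
$$

Then (1) becomes $\partial_tu+Ku=-\varepsilon A^*\big(F[u](1+u)\big)$, and $u_0=f_0/M-1$ has mean zero.

**The linear flow.** Let $\mathcal P$ be the space of smooth functions whose derivatives of every order $k\ge0$ grow at most polynomially. It is dense in each $H^s$. For $\varphi\in\mathcal P$ put $S(t)\varphi(z)=\mathbb E\,\varphi(X_t,Y_t)$, where

$$
dX_t=-Y_t\,dt,\qquad dY_t=(\nabla V(X_t)-Y_t)\,dt+\sqrt2\,d\mathcal W_t,\qquad (X_0,Y_0)=z,
$$

and $\mathcal W$ is a Brownian motion.

The noise is additive and the derivatives of the drift are bounded. By Gronwall's lemma, on bounded time intervals the $z$-derivatives of the flow are bounded and its moments grow polynomially in $z$. Hence $S(t)\varphi\in\mathcal P$, with bounds locally uniform in $t$. It solves the backward equation $\partial_tu+Ku=0$. Since $M$ decays rapidly, all integrations by parts below are justified on $\mathcal P$.

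The transport part of $K$ is antisymmetric and changes sign under $\mathcal Rh(x,v)=h(x,-v)$. Therefore

$$
\langle Kh,h\rangle=\|Ah\|^2,\qquad S(t)^*=\mathcal RS(t)\mathcal R. \tag{3}
$$

So $S(t)$ extends to a strongly continuous contraction semigroup on $H^0$ that preserves constants and means. The invariant space $\mathcal P$ is a core for its generator, and by truncation so is $C_c^\infty$. Thus $S(t)$ is the semigroup of [HT], conjugated by $M$. Their mild formulation reads

$$
u(t)=S(t)u_0-\varepsilon\int_0^tS(t-\sigma)A^*\big(F[u](1+u)\big)(\sigma)\,d\sigma. \tag{4}
$$

Here $S(t)A^*$ is extended from $\mathcal P^d$ by continuity, or equivalently by duality. Estimate (14) will show that the integral converges for every $u\in C([0,T];H^a)$.

## 3. The linear estimate

**Lemma 2.** *Let $-1\le r\le s\le1$, $t>0$ and $\tau=\min(t,1)$. For $\varphi\in H^r$ of mean zero and $G\in(H^r)^d$,*

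$$
\begin{aligned}
\|S(t)\varphi\|_s&\le C\tau^{-\frac32(s-r)}e^{-2\kappa t}\|\varphi\|_r,\\
\|S(t)A^*G\|_s&\le C\tau^{-\frac12-\frac32(s-r)}e^{-2\kappa t}\|G\|_r .
\end{aligned}\tag{5}
$$

*Proof.* By density we may take all data in $\mathcal P$. We write $\|\cdot\|_{r\to s}$ for the operator norm from $H^r$ to $H^s$. In Steps 1–3 we take $0<t\le1$, and $\varphi$ may have any mean.

*Step 1: the basic inequality.* Let $u=S(t)\varphi$, $\xi=\nabla_xu$ and $\eta=\nabla_vu$. Differentiating the equation gives

$$
(\partial_t+K)\xi=(\nabla^2V)\eta,\qquad(\partial_t+K)\eta=-\xi-\eta. \tag{6}
$$

For $\lambda\in\{2,3\}$, the vector $w_\lambda=\lambda\eta+t\xi$ therefore satisfies

$$
t(\partial_t+K)w_\lambda=(1-\lambda)w_\lambda+\big(\lambda(\lambda-1-t)+t^2\nabla^2V\big)\eta .
$$

The matrix multiplying $\eta$ has norm at most $6+L$. By (3), and since $3-2\lambda\le-1$,

$$
\begin{aligned}
\frac d{dt}\big(t\|w_\lambda\|^2\big)&\le(3-2\lambda)\|w_\lambda\|^2+2(6+L)\|w_\lambda\|\,\|\eta\|\\
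&\le(6+L)^2\|\eta\|^2=-\frac{(6+L)^2}2\,\frac d{dt}\|u\|^2 .
\end{aligned}
$$

Integrate from $0$ to $t$, and use $\eta=w_3-w_2$ and $t\xi=3w_2-2w_3$. With $C_0=15(6+L)^2$ we obtain

$$
t\|\nabla_vS(t)\varphi\|^2+t^3\|\nabla_xS(t)\varphi\|^2\le C_0\big(\|\varphi\|^2-\|S(t)\varphi\|^2\big). \tag{7}
$$

By (3), any bound for $S(t)$ or $AS(t)$ also holds with $S(t)^*$ in place of $S(t)$. So (7) and duality give

$$
\begin{aligned}
\|S(t)\|_{0\to1}+\|S(t)\|_{-1\to0}&\le Ct^{-3/2},\\
\|AS(t)\|_{0\to0}+\|S(t)A^*\|_{0\to0}&\le Ct^{-1/2}.
\end{aligned}\tag{8}
$$

*Step 2: bounds on $H^1$.* System (6) has the form $(\partial_t+K)\nabla u=J\nabla u$, with $J(x)$ a bounded matrix. Thus

$$
\nabla u(t)=S(t)\nabla\varphi+\int_0^tS(t-\sigma)J\nabla u(\sigma)\,d\sigma. \tag{9}
$$

By Gronwall's lemma,

$$
\|\nabla u(t)\|\le\|S(t)\nabla\varphi\|+C\int_0^t\|S(\sigma)\nabla\varphi\|\,d\sigma. \tag{10}
$$

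We draw three conclusions.

* Since $S(t)$ is a contraction, (10) gives $\|S(t)\|_{1\to1}\le C$.
* Apply $A$, which commutes with $\nabla$, to (9). By (8) and the preceding bound, $\|AS(t)\|_{1\to1}\le Ct^{-1/2}$.
* Take $\varphi=A^*G$. Then $\partial_{x_i}\varphi=A^*\partial_{x_i}G$ and $\partial_{v_i}\varphi=A^*\partial_{v_i}G+G_i$. So $\|S(t)\nabla\varphi\|\le Ct^{-1/2}\|G\|_1$ by (8), and (10) gives $\|S(t)A^*\|_{1\to1}\le Ct^{-1/2}$.

*Step 3: duality and interpolation.* The duals of the first two bounds are $\|S(t)\|_{-1\to-1}\le C$ and $\|S(t)A^*\|_{-1\to-1}\le Ct^{-1/2}$. Also $\|S(t)\|_{-1\to1}\le Ct^{-3}$, by (8) and $S(t)=S(t/2)^2$. Interpolation now gives

$$
\|S(t)\|_{r\to s}\le Ct^{-\frac32(s-r)},\qquad\|S(t)A^*\|_{r\to r}\le Ct^{-1/2}.
$$

Writing $S(t)A^*=S(t/2)\,S(t/2)A^*$ proves (5) for $t\le1$.

*Step 4: decay.* If $\varphi$ has mean zero, then (2) and (7) at $t=1$ give

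$$
\Big(1+\frac{\kappa_0}{4C_0}\Big)\|S(1)\varphi\|^2\le\|\varphi\|^2 .
$$

The factor on the left equals $1+8\kappa\ge e^{4\kappa}$. By iteration, $\|S(t)\varphi\|\le Ce^{-2\kappa t}\|\varphi\|$ for all $t\ge0$. For $t\ge1$, (5) follows from $S(t)=S(\frac12)S(t-1)S(\frac12)$, Step 3, and the fact that $A^*G$ has mean zero. ∎

By these bounds and the density of $\mathcal P$, the semigroup is strongly continuous on each $H^r$. Likewise, $S(t)\varphi$ and $S(t)A^*G$ are continuous functions of $t>0$ with values in $H^1$.

## 4. The product estimate

**Lemma 3.** *We have $\|F[u]\|_{L^\infty}\le C\|u\|_1$. Moreover, for $a$ as in the Theorem there is $\delta\in(0,1/3)$ such that*

$$
\|F[u]\,h\|_{s-\delta}\le C\|u\|_s\|h\|_s\qquad(a\le s\le1). \tag{11}
$$

*Proof.* Let $p=12$ if $d=2$, and $p=6$ if $d=3$.

*Step 1: the field.* By Cauchy–Schwarz, $|\rho[u]|^2\le\rho_\infty\int u^2M\,dv$. Since $\rho_\infty$ decays rapidly,

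$$
\|\langle x\rangle\rho[u]\|_{L^1\cap L^2}\le C\|u\|.
$$

Also $\nabla\rho[u]=\rho[\nabla_xu]-\rho[u]\nabla V$ and $|\nabla V|\le C\langle x\rangle$, so $\|\nabla\rho[u]\|_{L^1\cap L^2}\le C\|u\|_1$. Apply HLS, with $r=12/7$ if $d=2$ and $r=2$ if $d=3$. Together with Morrey's embedding, which holds since $p>d$, this gives

$$
\|F[u]\|_{L^p}\le C\|u\|,\qquad\|\nabla F[u]\|_{L^p}+\|F[u]\|_{L^\infty}\le C\|u\|_1. \tag{12}
$$

*Step 2: multiplication by a function $\phi(x)$.* For $h\in C_c^\infty$ and $g=hM^{1/2}$, integration by parts gives

$$
\|\nabla_xh\|^2=\int\Big(|\nabla_xg|^2+\big(\tfrac14|\nabla V|^2-\tfrac12\Delta V\big)g^2\Big)dz .
$$

As $\Delta V$ is bounded, $\int(g^2+|\nabla_xg|^2)\,dz\le C\|h\|_1^2$. For each $v$, apply Hölder's inequality and the embedding $W^{1,2}(\mathbb R^d)\subset L^6$ to $\phi\,g(\cdot,v)$. Squaring and integrating in $v$ gives $\|\phi h\|\le C\|\phi\|_{L^3}\|h\|_1$. Interpolating with $\|\phi h\|\le\|\phi\|_{L^\infty}\|h\|$, we get

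$$
\|\phi h\|\le C\|\phi\|_{L^q}\|h\|_{3/q}\qquad(3\le q\le\infty). \tag{13}
$$

By duality, $\|\phi h\|_{-3/q}\le C\|\phi\|_{L^q}\|h\|$ as well.

*Step 3: two endpoints.* By (12), Step 2 and the Leibniz rule,

$$
\|F[u]h\|_{-3/p}\le C\|u\|_0\|h\|_0,\qquad\|F[u]h\|_1\le C\|u\|_1\|h\|_1 .
$$

By bilinear interpolation, the product maps $H^s\times H^s$ to $H^{s-3(1-s)/p}$. This proves (11) with $\delta=1/4$ when $d=2$, and when $d=3$ and $a\ge1/2$. These cases cover [HT].

*Step 4: the additional range $d=3$, $1/6<a<1/2$.* By Step 1 and (13), for every $\phi\in L^{12}(\mathbb R^3)$,

$$
\|\phi\,\rho[u]\|_{L^2}=\|\rho[\phi u]\|_{L^2}\le C\|\phi\|_{L^{12}}\|u\|_{1/4}.
$$

Hence $\|\rho[u]\|_{L^{12/5}}\le C\|u\|_{1/4}$, and $\|F[u]\|_{L^{12}}\le C\|u\|_{1/4}$ by HLS. Now (13) gives a third endpoint,

$$
\|F[u]h\|_0\le C\|u\|_{1/4}\|h\|_{1/4}.
$$

Interpolating it with each of the other two gives (11) with $\delta=\max(\frac14,\frac12-a)<\frac13$. ∎

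## 5. Proof of the Theorem

Fix a positive integer $n$ with $\delta+1/n<1/3$. Then $\gamma:=\frac12+\frac32(\delta+\frac1n)<1$. For $s\in[a,1]$ put $s^+=\min(s+\frac1n,1)$. Lemmas 2 and 3 give

$$
\|S(t)A^*(F[u]h)\|_{s^+}\le k(t)e^{-\kappa t}\|u\|_s\|h\|_s, \tag{14}
$$

where $k(t)=C\min(t,1)^{-\gamma}e^{-\kappa t}$ is integrable on $(0,\infty)$.

For continuous $u,h:[T,\infty)\to H^s$, define

$$
|u|_{s,T}=\sup_{t\ge T}e^{\kappa t}\|u(t)\|_s,\qquad Q_T(u,h)(t)=\int_T^tS(t-\sigma)A^*(F[u]h)(\sigma)\,d\sigma .
$$

After the substitution $\sigma\mapsto t-\sigma$, dominated convergence shows that $Q_T(u,h)\in C([T,\infty);H^{s^+})$. By (5) and (14), there is a constant $C_1$ with

$$
|S(\cdot)u_0|_{a,0}\le C_1\|u_0\|_a,\qquad|Q_T(u,h)|_{s^+,T}\le C_1|u|_{s,T}\,\sup_{t\ge T}\|h(t)\|_s. \tag{15}
$$

**Existence.** Equation (4) says that $u$ is a fixed point of

$$
\Phi(u)=S(\cdot)u_0-\varepsilon Q_0(u,1+u).
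$$

By bilinearity,

$$
\Phi(u)-\Phi(\tilde u)=-\varepsilon Q_0(u-\tilde u,1+u)-\varepsilon Q_0(\tilde u,u-\tilde u). \tag{16}
$$

Let $R=2C_1\|u_0\|_a$, and consider the complete metric space of all $u\in C([0,\infty);H^a)$ with $|u|_{a,0}\le R$. On it, (15) and (16) give

$$
|\Phi(u)|_{a,0}\le\tfrac R2+C_1|\varepsilon|(1+R)R,\qquad|\Phi(u)-\Phi(\tilde u)|_{a,0}\le C_1|\varepsilon|(1+2R)\,|u-\tilde u|_{a,0}.
$$

Since $\Lambda1=1$ and $u_0$ has mean zero, $\|f_0\|_{B^a}^2=1+\|u_0\|_a^2$. Therefore $C_1|\varepsilon|(1+2R)\le C_1(1+4C_1)\varepsilon_*$, which is at most $1/2$ for small $\varepsilon_*$. So $\Phi$ is a contraction of this space and has a fixed point $u$. By (4), $u(t)$ has mean zero, so $f(t)$ has mass one.

**Uniqueness.** Let $u,\tilde u\in C([0,T];H^a)$ be any two solutions of (4), and put $D(t)=\|u(t)-\tilde u(t)\|_a$. By (14) and (16),

$$
D(t)\le N\int_0^tk(t-\sigma)D(\sigma)\,d\sigma
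$$

for some finite $N$. Choose $\omega$ so large that $N\int_0^\infty k(t)e^{-\omega t}dt\le1/2$. Then $\sup_{[0,T]}e^{-\omega t}D(t)$ is at most half of itself, so $D=0$. This proves part 1.

**Smoothing and decay.** Suppose that $u\in C([T,\infty);H^s)$ and $m=|u|_{s,T}<\infty$, for some $s\in[a,1]$. By the semigroup property,

$$
u(t)=S(t-T)u(T)-\varepsilon Q_T(u,1+u)(t)\qquad(t\ge T).
$$

By (5) and (15), $u\in C((T,\infty);H^{s^+})$, and for each $\theta>0$

$$
|u|_{s^+,T+\theta}\le\big(C_\theta+C_1|\varepsilon|(1+m)\big)\,m .
$$

Given $t_0>0$, apply this $n$ times with $\theta=t_0/n$, starting from $s=a$ and $T=0$. At the start $m\le R$ and $|\varepsilon|R\le C$, so each step multiplies $m$ by a bounded factor. We obtain

$$
u\in C([t_0,\infty);H^1),\qquad|u|_{1,t_0}\le C_{t_0}\|u_0\|_a .
$$

Since $t_0$ is arbitrary, $u\in C((0,\infty);H^1)$. Taking $t_0=1$ and using $\|F[u]\|_{L^\infty}\le C\|u\|_1$ proves part 2.

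**Positivity and boundedness.** We use Stampacchia's truncation. Testing (4) against $C_c^\infty$ functions shows that $f$ solves (1) in the sense of distributions. So $g=e^{-dt}f$ satisfies

$$
\partial_tg+b\cdot\nabla g=\Delta_vg,\qquad b=(v,\,-\nabla V_e-\varepsilon E-v),\qquad\operatorname{div}b=-d .
$$

By part 2, $|b|\le C\langle z\rangle$ locally uniformly in $t>0$. By part 2 and the decay of $M$, both $\langle z\rangle g$ and $\langle z\rangle\nabla g$ lie in $C((0,\infty);L^2(dz))$. Hence, locally in $t>0$, we have $g\in L^2_tW^{1,2}_z$ and $\partial_tg\in L^2_tW^{-1,2}_z$.

In this class the standard chain rule $\frac d{dt}\int\beta(g)\,dz=(\partial_tg,\beta'(g))_{W^{-1,2},W^{1,2}}$ holds whenever $\beta'$ is Lipschitz and $\beta(0)=\beta'(0)=0$. Let $I$ be a closed interval containing $0$ and the essential range of $f_0$. Take the convex function $\beta(y)=\operatorname{dist}(y,I)^2$. Then

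$$
\frac d{dt}\int\beta(g)\,dz=-d\int\beta(g)\,dz-\int\beta''(g)|\nabla_vg|^2\,dz\le0 .
$$

As $t\to0$, we have $g(t)\to f_0$ in $L^2(dz)$, so $\int\beta(g(t))\,dz\to0$. Thus $g(t)\in I$ almost everywhere, for every $t$. The choices $I=[0,\infty)$ and $I=[-\|f_0\|_{L^\infty},\|f_0\|_{L^\infty}]$ prove part 3. ∎

The entropy corollary of [HT] also follows. For $f_0\ge0$, the inequality $\log y\le y-1$ gives

$$
0\le\int f\log(f/M)\,dz\le\|u(t)\|^2\le R^2e^{-2\kappa t}\qquad(t\ge0).
$$
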